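\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\e}{\epsilon}

\begin{document}

\title{A short proof of the simplicity criterion for generalized Verma modules induced from $\U(\fr h_n)$-free $\fr{sl}_{n+1}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Cai, Liu, Nilsson and Zhao determined when an $\fr{sl}_{n+2}$-module induced from a $\U(\fr h_n)$-free $\fr{sl}_{n+1}$-module of rank $1$ is simple. We give a short self-contained proof of their theorem by factoring the action on the inducing module through a Weyl algebra. We also correct the statement for one family of inducing modules.
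\end{abstract}

\section{Introduction}

Parabolic induction is a basic source of simple modules over a semisimple Lie algebra, provided one can decide when the induced module, called a \emph{generalized Verma module}, is simple. McDowell \cite{McD} studied this question for inducing modules of Whittaker type. Khomenko and Mazorchuk \cite{KM} answered it for simple inducing modules with minimal annihilator, and Mazorchuk and Stroppel \cite{MS} related the general case to highest weight modules.

The $\fr{sl}_{n+1}$-modules that are free of rank $1$ over the enveloping algebra of the Cartan subalgebra $\fr h_n$ were classified by Nilsson \cite{Ni}. Cai, Liu, Nilsson and Zhao \cite{CLNZ} extended them to modules $V(\ba,S,b,\lambda)$ over a maximal parabolic subalgebra $\fr p\subset\fr{sl}_{n+2}$ and found when the induced modules are simple. Here $n\geq1$, $\ba=(a_1,\dots,a_n,1)\in(\C^*)^{n+1}$, $S\subseteq\{1,\dots,n+1\}$ and $b,\lambda\in\C$; the definition is recalled in Section~\ref{sec2}. With $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$, the result is as follows.

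\begin{thm}\label{main}
The module $M_{\fr p}(V(\ba,S,b,\lambda))$ is simple if and only if the following three conditions hold:
\begin{itemize}
\item[(i)] $b-\lambda+2\notin\N$;
\item[(ii)] $nb+\lambda-1\notin-\N$;
\item[(iii)] $(n+1)b\notin\Z_+$ if $|S|=n+1$, and $-(n+1)(b+1)\notin\Z_+$ if $S=\emptyset$.
\end{itemize}
\end{thm}

For $S\neq\emptyset$ this is exactly \cite[Theorem 13]{CLNZ}. For $S=\emptyset$ the third condition printed there has to be changed; see Remark~\ref{corr}.

The proof in \cite{CLNZ}, the only one we know of, computes the determinant of a linear system for the coefficients of a singular vector. It then verifies two solutions case by case, using five families of polynomials, and it quotes the simplicity of the inducing module from \cite{Ni}. We instead write the action of $e_{i,j}$ on the inducing module as a product $p_iq_j$ of Weyl algebra generators. The equations for a singular vector then take the form $p_iDv+t\,\partial_iv=0$, with one operator $D$ and a scalar $t$. Applying $q_i$ and summing over $i$ excludes singular vectors under (i) and (ii). When (i) or (ii) fails, a singular vector is obtained from a power of $y_1q_2-y_2q_1$ or of $\sum_j y_jp_j$, where $y_j=e_{n+2,j}$. This argument is the same for all $S$. We also prove the criterion for the inducing module, so the only results we quote are the PBW theorem and the Nullstellensatz.

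The tools have precedents. The map $e_{i,j}\mapsto p_iq_j$ is the classical oscillator representation, applied to weight modules in \cite{BBL}, and the operators just mentioned are familiar from invariant theory \cite{Ho}. Grantcharov and Nguyen \cite{GN} realize Nilsson's modules through a Weyl algebra in $n$ variables; we use $n+1$ variables, which treats all indices alike. Singular vectors are studied through differential equations in \cite{Xu,KOSS}. Our summation over $i$ plays the role of the characteristic identities that Zhao and Xu \cite{ZX} apply to a related problem for finite dimensional $\fr{gl}_n$-modules. Finally, Lemma~\ref{action} is an operator form of \cite[Lemma 6]{CLNZ}, Lemma~\ref{reduction} is the standard reduction also used there, and the proof of Lemma~\ref{inducing} extends an argument with zero sets that Nilsson \cite{Ni} gave for $\fr{sl}_2$.

Section~\ref{sec2} sets up the modules, factors the action and treats condition (iii). Section~\ref{sec3} treats conditions (i) and (ii) and completes the proof.

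\begin{rmk}\label{corr}
In \cite{CLNZ} the third condition reads ``$1\leq|S|\leq n$ or $(n+1)b\notin\Z_+$'', and its purpose is to say that the inducing module is simple. For $S=\emptyset$ it does not do so. Take $n=1$, $\ba=(1,1)$, $S=\emptyset$, $b=-1$ and $\lambda=\frac12$. All three printed conditions hold. But the action on $\C[h_1]$ is
\[
e_{1,2}\cdot f=h_1f(h_1-1),\qquad e_{2,1}\cdot f=-h_1f(h_1+1),
\]
so $h_1\C[h_1]$ is a nonzero proper submodule, and the induced module is not simple. Conditions (i) and (ii) need no change.
\end{rmk}

\section{Technical lemmas}\label{sec2}

The indices $i,j,k$ run over $\{1,\dots,n+1\}$. Let $e_{l,m}$ be the matrix units of size $n+2$, and put $h_l=e_{l,l}-\frac1{n+1}\sum_ie_{i,i}$ for $1\leq l\leq n+2$. We place $\fr{sl}_{n+1}$ in the upper left corner of $\fr{sl}_{n+2}$ and set
\[
\fr a'=\fr{sl}_{n+1}\oplus\C h_{n+2},\qquad \fr p=\fr a'\oplus\sum_i\C e_{i,n+2}.
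\]

For $r\in\Z$, let $V_r$ be the algebra of polynomial functions on the hyperplane
\[
H_r=\{z\in\C^{n+1}\mid z_1+\dots+z_{n+1}=r\}.
\]
We write $h_i$ also for the $i$-th coordinate function, so that $V_0=\C[h_1,\dots,h_n]=\U(\fr h_n)$. Let $\e_1,\dots,\e_{n+1}$ be the standard basis of $\C^{n+1}$. Define bijections $\tau_i:V_r\to V_{r+1}$ by $(\tau_if)(z)=f(z-\e_i)$, and put
\[
(\alpha_i,\beta_i)=\begin{cases}(1,\ h_i-b)&\text{if }i\in S,\\ (h_i-b-1,\ 1)&\text{if }i\notin S.\end{cases}
\]
The $\fr p$-module $V=V(\ba,S,b,\lambda)$ is the space $V_0$ on which $h_i$ acts by multiplication, $h_{n+2}$ acts by $\lambda$, $e_{i,n+2}$ acts by $0$, and
\begin{equation}\label{def}
(e_{i,j}\cdot f)(z)=a_ia_j^{-1}\alpha_i(z)\beta_j(z)\,f(z-\e_i+\e_j)\qquad(i\neq j).
\end{equation}
This is the definition in \cite{CLNZ}, where the shift $\tau_i\tau_j^{-1}$ of $V_0$ is written $\sigma_i\sigma_j^{-1}$.

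On $\widetilde V=\bigoplus_{r\in\Z}V_r$ consider the operators
\[
p_i=a_i\alpha_i\tau_i:V_r\to V_{r+1},\qquad q_i=a_i^{-1}\beta_i\tau_i^{-1}:V_r\to V_{r-1}.
\]

\begin{lemma}\label{weyl}
The operators $p_i,q_i$ are injective, and they commute with $p_j,q_j$ for $j\neq i$. On $V_0$ we have $e_{i,j}=p_iq_j$ for $i\neq j$, and $h_i=p_iq_i+b+1$. Moreover,
\begin{equation}\label{euler}
\sum_iq_ip_i\ \text{ acts on $V_{-1}$ as the scalar }\ c:=-(n+1)b-1.
\end{equation}
\end{lemma}

\begin{proof}
Each $V_r$ is a domain in which $\alpha_i$ and $\beta_i$ are nonzero, which gives injectivity. The relation $\tau_ih_j=(h_j-\delta_{i,j})\tau_i$ gives the commutation and turns \eqref{def} into $e_{i,j}=p_iq_j$. It also gives
\[
p_iq_i=h_i-b-1,\qquad q_ip_i=h_i-b,
\]
whether or not $i\in S$. Since $\sum_ih_i=-1$ on $H_{-1}$, we obtain \eqref{euler}.
\end{proof}

Put $y_j=e_{n+2,j}$. These elements commute, and the PBW theorem gives
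\[
M:=M_{\fr p}(V)=\U(\fr{sl}_{n+2})\otimes_{\U(\fr p)}V=\C[y]\otimes V_0,\qquad \C[y]=\C[y_1,\dots,y_{n+1}].
\]
Let $M_N$ be the subspace of $M$ that is homogeneous of degree $N$ in $y$. We regard $M$ as a subspace of $\C[y]\otimes\widetilde V$. On this larger space $y_j$ and $\partial_j=\partial/\partial y_j$ act on the first factor, and $p_j,q_j$ act on the second. Set
\[
D=\sum_jq_j\partial_j,\qquad t_N=b-\lambda+2-N.
\]

\begin{lemma}\label{action}
For all $v\in M_N$,
\begin{equation}\label{key}
e_{i,n+2}\cdot v=p_iDv+t_N\,\partial_iv.
\end{equation}
\end{lemma}

\begin{proof}
Let $x_{ij}=[e_{i,n+2},y_j]=e_{i,j}-\delta_{i,j}e_{n+2,n+2}$. Then $[x_{ij},y_k]=-\delta_{i,k}y_j-\delta_{i,j}y_k$, which is symmetric in $j,k$ and commutes with $\C[y]$. Move $e_{i,n+2}$ to the right through a monomial $F\in\C[y]$ of degree $N$. Each factor of $F$ contributes a commutator, and each pair of factors a double commutator:
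\[
e_{i,n+2}F=Fe_{i,n+2}+\sum_j(\partial_jF)\,x_{ij}+\frac12\sum_{j,k}(\partial_j\partial_kF)\,[x_{ij},y_k].
\]
The last term equals $-\sum_jy_j\partial_j\partial_iF=-(N-1)\partial_iF$. Now apply both sides to an element of $V$. There $e_{i,n+2}$ acts by $0$. Since $x_{ii}=h_i-h_{n+2}$, Lemma~\ref{weyl} shows that $x_{ij}$ acts by $p_iq_j+\delta_{i,j}(b+1-\lambda)$. This gives \eqref{key}.
\end{proof}

\begin{lemma}\label{inducing}
The module $V$ is simple if and only if condition {\rm(iii)} holds.
\end{lemma}

\begin{proof}
Call a step $z\to z-\e_i+\e_j$ in $H_0$, with $i\neq j$, \emph{allowed} if $\alpha_i(z)\beta_j(z)\neq0$. Call a subset of $H_0$ \emph{stable} if allowed steps never leave it. Every submodule of $V$ is an ideal of $V_0$. By \eqref{def}, the zero set of a submodule is stable, and the vanishing ideal of a stable set is a submodule. By the Nullstellensatz, $V$ is therefore simple if and only if every nonempty stable set is Zariski dense in $H_0$.

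Note that on $H_0$ we have $\sum_j(b-z_j)=(n+1)b$ and $\sum_i(z_i-b-1)=-(n+1)(b+1)$. Hence, if (iii) fails, the set
\begin{align*}
&\{z\in H_0\mid b-z_j\in\Z_+\text{ for all }j\}&&\text{if }|S|=n+1,\\
&\{z\in H_0\mid z_i-b-1\in\Z_+\text{ for all }i\}&&\text{if }S=\emptyset
\end{align*}
is finite and nonempty. It is stable, because $\beta_j=0$ at $z_j=b$ in the first case and $\alpha_i=0$ at $z_i=b+1$ in the second. So $V$ is not simple.

Now let (iii) hold, and let $z$ be a point of a stable set $Z$. Choose a nonempty proper subset $A\subset\{1,\dots,n+1\}$ as follows.
\begin{itemize}
\item If $1\leq|S|\leq n$, let $A=S$.
\item If $|S|=n+1$, then $b-z_j\notin\Z_+$ for some $j$; let $A$ be the complement of $\{j\}$.
\item If $S=\emptyset$, then $z_i-b-1\notin\Z_+$ for some $i$; let $A=\{i\}$.
\end{itemize}
In each case $\alpha_i(z-m\e_i)\neq0$ and $\beta_j(z+m\e_j)\neq0$ for all $i\in A$, $j\notin A$ and $m\in\Z_+$. So, starting from $z$, every sequence of steps $\e_j-\e_i$ with $i\in A$ and $j\notin A$ is allowed. These vectors span $H_0$. Thus $Z$ contains $z+\Z_+u_1+\dots+\Z_+u_n$ for some basis $u_1,\dots,u_n$ of $H_0$, and $Z$ is dense.
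\end{proof}

\section{Proof of the main theorem}\label{sec3}

We call a nonzero $v\in M_N$ \emph{singular} if $N\geq1$ and $e_{i,n+2}\cdot v=0$ for all $i$.

\begin{lemma}\label{reduction}
The module $M$ is simple if and only if $V$ is simple and $M$ has no singular vector.
\end{lemma}

\begin{proof}
The space $M_N$ is the eigenspace of $h_{n+2}$ for the eigenvalue $\lambda+\frac{n+2}{n+1}N$. Hence $\fr a'$ preserves each $M_N$, and every submodule of $M$ is graded.

A nonzero proper submodule $V'\subset V$ induces a nonzero proper submodule $\C[y]\otimes V'$ of $M$. A singular vector $v$ generates the submodule $\C[y]\,\U(\fr a')v$, which is proper because it lies in positive degrees.

Conversely, in a nonzero submodule take a nonzero homogeneous vector of least degree. It is killed by every $e_{i,n+2}$. If there are no singular vectors, it lies in $V$. If moreover $V$ is simple, it generates $M$.
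\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put
\[
s_N=t_N+c=1-nb-\lambda-N.
\]
Conditions (i) and (ii) say that $t_N\neq0$ and $s_N\neq0$, respectively, for all $N\in\N$. By Lemmas~\ref{inducing} and~\ref{reduction}, it suffices to show for each $N\in\N$ that
\[
M_N\text{ contains a singular vector}\iff s_Nt_N=0.
\]

\emph{Suppose $s_Nt_N\neq0$}, and let $v\in M_N$ be killed by all $e_{i,n+2}$. Apply $q_i$ to \eqref{key} and sum over $i$. Since $Dv\in\C[y]\otimes V_{-1}$, equation \eqref{euler} gives
\[
0=\sum_iq_ip_i\,Dv+t_NDv=s_NDv.
\]
So $Dv=0$, and \eqref{key} becomes $t_N\partial_iv=0$ for all $i$. As $N\geq1$, this forces $v=0$.

For the converse, let $1_r$ denote the constant function $1\in V_r$.

\emph{Suppose $t_N=0$}, and put
\[
v=(y_1q_2-y_2q_1)^N\,1_N\in M_N.
\]
The coefficient of $y_1^N$ is $q_2^N1_N\neq0$, so $v\neq0$. We have $[D,y_1q_2-y_2q_1]=q_1q_2-q_2q_1=0$ and $D1_N=0$. Hence $Dv=0$, and $v$ is singular by \eqref{key}.

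\emph{Suppose $s_N=0$}, and put
\[
v=Y^N\,1_{-N}\in M_N,\qquad\text{where }Y=\sum_jy_jp_j.
\]
The coefficient of $y_1^N$ is $p_1^N1_{-N}\neq0$, so $v\neq0$. Since the $p_j$ commute, $\partial_jv=p_jw$ with $w=NY^{N-1}1_{-N}\in\C[y]\otimes V_{-1}$. Hence $Dv=\sum_jq_jp_jw=cw$ by \eqref{euler}, and \eqref{key} gives
\[
e_{i,n+2}\cdot v=(c+t_N)\,p_iw=s_N\,p_iw=0.
\]
So $v$ is singular, and the theorem is proved.
\end{proof}

\begin{rmk}
Expanding $Y^N1_{-N}/N!$ by the multinomial theorem gives the vector $v_1$ of \cite{CLNZ}. The vector $(y_1q_2-y_2q_1)^N1_N$, which involves only two of the variables $y_j$, takes the place of their vector $v_2$. The determinant computed in \cite[Lemma 10]{CLNZ} equals $s_Nt_N^{\,n}$, as the shape of \eqref{key}, a scalar plus a column times a row, would suggest.
\end{rmk}

\end{document}
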